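# Critical quantum quench dynamics at finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench of the $O(N)$ model to its dynamical critical point is thought to produce aging with the exponent $\theta_N=(N+2)\epsilon/[4(N+8)]$, where $\epsilon=4-d$. The aging is expected to last up to the collision time, which scales as $u^{-2}$ with the interaction $u$. Both expectations are revised here for finite $N$. In $d=4$ the long-wavelength dynamics is determined to all orders in $u$, for times up to any fixed multiple of $1/u$. Collisions are shown to lower the effective mass linearly in time, so that criticality is already lost at $t_*\propto1/u$. The response and correlation functions approach Airy scaling forms, with an explicit error bound. This is proved for every coefficient of the exact perturbation series, and for the full solution of every conserving approximation truncated at a finite loop order. In $d=4-\epsilon$ the two-loop poles are evaluated. The factor $N+8$ is replaced by $N+2$ for the magnetization and by $N+26$ for the response function.

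## I. Introduction

An abrupt change of the Hamiltonian leaves an isolated quantum system far from equilibrium [1,2]. If interactions are weak, the system first settles into a long-lived prethermal state [3], as observed in cold atomic gases [4]. Such states can have critical points of their own [5]. Is the dynamics at these critical points universal? And how long does criticality survive once quasiparticles collide?

The standard model for these questions is the bosonic $\phi^4$ theory with $O(N)$ symmetry. According to the one-loop renormalization group (RG) [6,7], reviewed by Mitra [1], a critical quench makes the magnetization and the zero-momentum response function scale as

$$
M(t)\propto t^{\theta_N},\qquad G_R(0,t,t')\propto t\,(t'/t)^{\theta_N},\qquad \theta_N=\frac{N+2}{N+8}\,\frac{\epsilon}{4}. \tag{1}
$$

Here $t\gg t'$, and $\theta_N$ is the counterpart of the classical initial slip exponent [8]. The lifetime of this regime has been estimated from the self-generated dissipation to be of order $N/u^2$ [1,7].

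At $N=\infty$ there are no collisions and much more is known. The exponent is $\epsilon/4$ [9], the dynamics is integrable [10], and the entanglement spectrum carries the critical scaling [11]. For finite $N$, Eq. (1) is to our knowledge still the best available result. Its authors noted that secular terms obstruct the two-loop calculation, and they left the renormalizability of the theory open [6].

This paper addresses both points. The main result is a bound on the secular growth of all diagrams in $d=4$, together with the sum of the leading terms. The mechanism is simple. Collisions change the occupation numbers by an amount $u^2t$, and hence the Hartree mass by $u^3t$. A critical system is sensitive to masses of order $1/t^2$, so this drift takes over at $t\sim1/u$, when only a small fraction of the quasiparticles have collided.

Section II introduces the model and its Dyson equations. In Section III, Eq. (1) is tested at two loops and found to fail for every finite $N$. Section IV states and proves the all-orders result, independently of Section III. Limitations and open questions are collected in Section V.

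## II. Quenches in the $O(N)$ model

The system starts in the ground state of $H_i$ and evolves under $H_f$, where

$$
H_i=\frac12\int_x\Big[\vec\pi^2+(\nabla\vec\phi)^2+\Omega_0^2\vec\phi^{\,2}\Big],\qquad
H_f=\frac12\int_x\Big[\vec\pi^2+(\nabla\vec\phi)^2+r\vec\phi_w^{\,2}+\frac\lambda2\big(\vec\phi_w^{\,2}\big)^2\Big], \tag{2}
$$

and $\lambda=u/6N$. The field $\phi_w$ has Fourier components $\sqrt{w(k)}\,\phi_k$ with $w=e^{-k^2}$. This imposes a smooth ultraviolet cutoff, which is our unit of momentum. We write $\int_k=\int d^dk/(2\pi)^d$ and $\tau=t-t'$. The response and correlation functions of one field component are $R=-G_R$ and $C=iG_K/2$.

### A. Free theory

For $r=\lambda=0$ and $\tau\ge0$,

$$
R_0=\frac{\sin k\tau}{k},\qquad C_0=A\cos k\tau-B\cos k(t+t'), \tag{3}
$$

$$
A=\frac{n_k+\frac12}{k},\qquad B=\frac{\Omega_0^2}{4k^2\omega_k},\qquad n_k=\frac{(\omega_k-k)^2}{4k\omega_k},\qquad \omega_k=\sqrt{k^2+\Omega_0^2}.
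$$

Two loop integrals will be needed,

$$
\int_k wC_0(k,t,t)=Q_\infty+q(t),\qquad
\Pi(t,t')\equiv\int_k w^2R_0C_0=p_A(\tau)+p_B(t')-p_B(t), \tag{4}
$$

where

$$
Q_\infty=\int_kwA,\qquad q(t)=-\int_kwB\cos2kt,\qquad p_X(t)=\int_k w^2X\,\frac{\sin2kt}{2k}.
$$

Both $k^2A$ and $k^2B$ are smooth. In $d=4$, integration by parts in the radial variable therefore gives

$$
|q(t)|\lesssim(1+t)^{-2},\qquad \Big|\int_0^tq\Big|+|p_A(t)|+|p_B(t)|\lesssim(1+t)^{-1}. \tag{5}
$$

### B. Conserving approximations

The exact dynamics is given by the Dyson equations of the two-particle irreducible (2PI) formalism [12]. They can be written in terms of solutions of

$$
(\partial_t^2+k^2)y(t)+w(k)\Big[m(t)y(t)+\int_0^tdt_1\,\Sigma(k,t,t_1)y(t_1)\Big]=0, \tag{6}
$$

$$
m(t)=r+\lambda(N+2)Q(t),\qquad Q(t)=\int_kwC(k,t,t).
$$

The response $R(k,t,t')$ vanishes for $t\le t'$ and solves Eq. (6) afterwards, starting with unit slope. Let $F(k,t)$ be the solution with $y(0)=1$ and $\dot y(0)=0$. A small initial magnetization then evolves as $M(t)=M_0F(0,t)$, and

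$$
C(t,t')=\frac{F(t)F(t')}{2\omega_k}+\frac{\omega_k}2R(t,0)R(t',0)+w\iint dt_1dt_2\,R(t,t_1)\,\mathcal N(t_1,t_2)\,R(t',t_2). \tag{7}
$$

The retarded self-energy $\Sigma=\sum_{n\ge2}\Sigma_n$ and the symmetric noise kernel $\mathcal N=\sum_{n\ge2}\mathcal N_n$ are sums of skeleton graphs with $n$ vertices. Each line is $\hat C$ or $\hat R$, where $\hat G(x)=\int_ke^{ikx}wG(k)$. In real space and for $t>t'$,

$$
\Sigma_2=-6(N+2)\lambda^2\Big(\hat C^2\hat R-\frac1{12}\hat R^3\Big),\qquad
\mathcal N_2=2(N+2)\lambda^2\Big(\hat C^3-\frac34\hat C\hat R^2\Big). \tag{8}
$$

Keeping $n\le L$ defines the conserving approximation of order $L$. Its Taylor coefficients through $\lambda^L$ are those of the exact theory.

## III. Quenches in $d=4-\epsilon$: prethermal scaling at two loops

As in Ref. [6], we take the scaling limit of a deep quench, $C_0=\sigma\sin kt\,\sin kt'/k^2$ with $\sigma=\Omega_0/2$. The $\hat R^3$ term in Eq. (8) is smaller by $(\Omega_0t)^{-2}$ and is dropped. In this section the cutoff is removed and $r$ cancels $Q_\infty$. The remaining integrals converge for $2<d<3$ and are continued analytically in $d$.

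Let $c=\sigma/8\pi^2$ and $g=\lambda c$, and define the running exponents

$$
\theta_M(t)=t\,\partial_t\ln F(0,t),\qquad \theta_R(t)=1-t\,\partial_t\ln R(0,t,0).
$$

To leading order in $\epsilon$ in each coefficient, we find

$$
\theta_X(t)=\frac{N+2}{8}\Big[gt^\epsilon-\frac{\beta_X}{2\epsilon}\,g^2t^{2\epsilon}\Big]+O(g^3),\qquad
\beta_M=N+2,\quad\beta_R=N+26. \tag{9}
$$

If a single renormalized coupling controlled both quantities, the bracket would be that coupling at the scale $t$. The two $\beta_X$ would then have a common value $\beta$, and the fixed point would give $\theta=(N+2)\epsilon/4\beta$. Equation (1) thus requires $\beta_M=\beta_R=N+8$. This holds only to leading order at large $N$, where Eq. (9) reproduces the known exponent $\epsilon/4$.

To derive Eq. (9), set $\mu(t)=-t^2\ddot y/y$, with $y=F(0,t)$ or $y=R(0,t,0)$. The exponents obey $\theta=\mu+\theta^2\pm t\dot\theta$, so their leading poles are those of $\mu$.

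### A. Hartree term

At first order the mass is $m_1=\lambda(N+2)q\simeq(N+2)g\,t^{-2+\epsilon}/8$. At second order it is $m_2=-2\lambda(N+2)\int_0^tdt'\,m_1(t')\Pi(t,t')$, with $p_A=p_B\simeq c\,t^{-1+\epsilon}/8$. Only the term $p_A(\tau)$ gives a pole:

$$
\int_0^tdt'\,t'^{-2+\epsilon}\tau^{-1+\epsilon}=\frac{\Gamma(\epsilon-1)\Gamma(\epsilon)}{\Gamma(2\epsilon-1)}\,t^{-2+2\epsilon}\simeq\frac2\epsilon\,t^{-2+2\epsilon}.
$$

Hence $t^2m_2\simeq-(N+2)^2g^2t^{2\epsilon}/16\epsilon$. This contributes $N+2$ to both $\beta_M$ and $\beta_R$.

### B. Sunset term and the light cone

Since $\sigma R_0=(\partial_{t'}-\partial_t)C_0$, the sunset diagram is a derivative,

$$
\Sigma_2(0,t,t')=-\frac{2(N+2)\lambda^2}{\sigma}(\partial_{t'}-\partial_t)W,\qquad W(t,t')=\int d^dx\,C_0(x,t,t')^3 .
$$

At this order it acts on the free solutions $y=t^\alpha$, with $\alpha=0$ for $\theta_M$ and $\alpha=1$ for $\theta_R$. Define

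$$
I_\alpha=\int_0^tdt'\,t'^\alpha(\partial_{t'}-\partial_t)W,\qquad J_\alpha=\int_0^tdt'\,t'^\alpha W.
$$

Integrating by parts with $W(t,0)=0$,

$$
I_0=2W(t,t)-\dot J_0,\qquad I_1=2tW(t,t)-J_0-\dot J_1. \tag{10}
$$

In real space $C_0=\frac\sigma2\int_\tau^sda\,R_0(x,a)$, where $s=t+t'$ and $R_0(x,a)\propto(a^2-x^2)_+^{-(d-1)/2}$. For $d=4$ this is

$$
C_0=\frac{c}{x^2}\Big[s\,(s^2-x^2)_+^{-1/2}-\tau\,(\tau^2-x^2)_+^{-1/2}\Big]. \tag{11}
$$

For general $d$ and $\tau>0$, the only singularities of $C_0$ are $(s-x)_+^{(\epsilon-1)/2}$ and $(\tau-x)_+^{(\epsilon-1)/2}$, each multiplied by an analytic function.

Powers near half-integers integrate without poles. The only pole of $W$ therefore comes from two singular factors at $x=\tau$, times the regular part of the third factor. That regular part equals $cs/(2\tau^2\sqrt{tt'})$. The two singular factors integrate to $2\pi^2c^2/2\epsilon=\sigma c/8\epsilon$. Thus

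$$
W(t,t')\simeq U\,\frac{t+t'}{\tau^2\sqrt{tt'}},\qquad U=\frac{3\sigma c^2}{16\epsilon}. \tag{12}
$$

At equal times the pole comes from $x\to0$, where $C_0\simeq c\,(x^{-2+\epsilon}+1/8t^2)$. This gives $W(t,t)\simeq U/2t^2$.

The endpoints of the $t'$ integral must also be examined. As $t'\to0$, the shell around the light cone gives the powers $t'^{\,j-1/2+3\epsilon/2}$ and the interior gives $t'^{\,j+3}$, with $j=0,1,\dots$. Neither produces a pole. As $\tau\to0$, the only nonintegrable term of $W$ comes from the cube of the stationary part of $C_0$. By scaling it is a pure power, $\simeq2U\tau^{-2+2\epsilon}$.

The pole of $J_0$ is consequently the finite part of the integral of Eq. (12). A primitive is $2U\sqrt{t'/t}\,/\tau$, so $J_0\simeq-U/t$. In $J_1=tJ_0-\int_0^tdt'\,\tau W$ the pure power yields the double pole $-Ut^{2\epsilon}/\epsilon$. Since $J_1\propto t^{2\epsilon}$, only this double pole leaves a pole after differentiation, and $\dot J_1\simeq-2U/t$.

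Equation (10) now shows that $I_0$ has no pole, while $I_1\simeq4U/t$. The sunset therefore adds nothing to $\beta_M$. For $\alpha=1$ it adds $-3(N+2)g^2/2\epsilon$ to $\mu$, that is, $24$ to $\beta_R$. This completes the derivation of Eq. (9).

The origin of the discrepancy is visible in Eq. (12), whose pole is spread over all $\tau$. The divergence of the one-loop vertex extends along the light cone, whereas the RG replaces that vertex by a local one (see Appendix B of Ref. [7]). Similar nonlocal divergences are known in classical gauge theories at finite temperature [13]. We do not claim that the two series in Eq. (9) exponentiate into new power laws.

## IV. Quenches in $d=4$: loss of criticality via collisions

We return to the full quantum model (2), with its cutoff and with any fixed $\Omega_0>0$.

### A. Scaling forms

Let $\bar\Sigma(k,\tau)$ and $\bar{\mathcal N}(k,\tau)$ denote Eq. (8) evaluated with the stationary propagators $R_0$ and $A\cos k\tau$. We tune the mass to

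$$
r=-\lambda(N+2)Q_\infty+\lambda^2(r_2+\rho),\qquad
r_2=2(N+2)^2\int_0^\infty dt\,q\,p_B-\frac1{\lambda^2}\int_0^\infty d\tau\,\bar\Sigma(0,\tau). \tag{13}
$$

The constant $r_2$ removes the static mass at second order, so $\rho$ measures the distance from criticality.

For a function $h(k)$ write $\Delta h=h(k_1)+h(k_2)-h(k_3)-h(k_4)$. The drift of the mass is set by

$$
\kappa=3\pi(N+2)^2\int d\Phi\;\delta(\Delta k)\;n_1n_2(1+n_3)(1+n_4)\;\Delta\psi\,\big(1-e^{\Delta\chi}\big), \tag{14}
$$

$$
d\Phi=(2\pi)^4\delta\Big(\sum_j\vec k_j\Big)\prod_{j=1}^4\frac{w(k_j)\,d^4k_j}{(2\pi)^4\,2k_j},\qquad \psi=\frac wk,\qquad \chi=\ln\frac{1+n_k}{n_k}.
$$

Let $f(t)$ and $Y(t,t')$ have the initial conditions of $F$ and $R$, and solve

$$
\big[\partial_t^2+k^2+\lambda^2\rho-\lambda^3\kappa t\big]y=0. \tag{15}
$$

Our main result is the following.

*The constant $\kappa$ is finite and strictly positive. Fix $N$, $\Omega_0$, $\rho$, a number $S>0$ and an order $L\ge2$. For all sufficiently large $T$ and all complex $|\lambda|\le S/T$, the conserving approximation of order $L$ has a solution on $[0,T]$, analytic in $\lambda$. Uniformly for $k\le S/T$ and $0\le t'\le t\le T$,*

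$$
|F-f|+\frac{|R-Y|}{T}+\frac{\big|C-\frac{\Omega_0}2Y(t,0)Y(t',0)\big|}{T^2}\;\lesssim\;\delta_T\equiv\frac{(\ln T)^L}{\sqrt T}. \tag{16}
$$

Constants hidden in $\lesssim$ depend only on the fixed parameters.

For $\lambda>0$, define

$$
t_*=\frac1{\lambda\kappa^{1/3}}\propto\frac{N}{(N+2)^{2/3}}\,\frac1u,\qquad z_t=\frac t{t_*}-(k^2+\lambda^2\rho)\,t_*^2 . \tag{17}
$$

Equation (15) is then the Airy equation. As $\lambda\to0$ at fixed $t/t_*$, $t'/t_*$ and $kt_*$,

$$
G_R(k,t,t')\simeq-\pi t_*\big[\mathrm{Bi}(z_t)\mathrm{Ai}(z_{t'})-\mathrm{Ai}(z_t)\mathrm{Bi}(z_{t'})\big],\qquad
iG_K(k,t,t')\simeq\Omega_0\,G_R(k,t,0)\,G_R(k,t',0). \tag{18}
$$

These scaling functions are the same for every $N$. Airy functions are familiar from externally imposed mass ramps in Gaussian theories [14]. Here the ramp is generated by the system itself. Since $\kappa>0$, it runs toward the ordered side, and no choice of $\rho$ can cancel it. The aging correction to $M/M_0$ is $(N+2)g\ln t/8$, which is still only $O(\lambda\ln\lambda^{-1})$ at $t_*$.

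Equation (16) also fixes the asymptotics of the exact perturbation series. Write $M(t)/M_0=\sum_n\lambda^nM_n(t)$ and take $\rho=0$. Choose $L=\max(n,2)$ and $T=t$, and apply Cauchy's formula on the circle $|\lambda|=S/T$. This gives

$$
\lim_{t\to\infty}\frac{M_n(t)}{t^n}=
\begin{cases}\dfrac{\Gamma(2/3)}{j!\,\Gamma(j+2/3)}\Big(\dfrac\kappa9\Big)^j, & n=3j,\\[2mm] 0, & \text{otherwise.}\end{cases} \tag{19}
$$

The rest of this section proves the main result.

### B. Bounds on propagators and skeleton graphs

Norms $\|\cdot\|_p$ refer to position space. Let $h(\vec k)$ and its derivatives decay rapidly at large $k$, with $|\partial^jh|\lesssim k^{-\nu-j}$ at small $k$. Let $h_\tau(x)$ be the Fourier transform of $h\,e^{\pm ik\tau}$.

Split $h$ smoothly into dyadic shells $k\sim\ell$. One shell has $L^2$ norm $\lesssim\ell^{2-\nu}$. The Fourier transform of a smooth density on the unit sphere in $\mathbb R^4$ decays as $x^{-3/2}$ [15]. This gives the standard dispersive bound $\ell^{4-\nu}(1+\ell\tau)^{-3/2}$ for the $L^\infty$ norm of the shell. By interpolation its $L^p$ norm is $\lesssim\ell^{4-\nu-4/p}(1+\ell\tau)^{3/p-3/2}$. Summing over shells,

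$$
\|h_\tau\|_3\lesssim(1+\tau)^{-1/2}\quad(\nu\le2),\qquad
\|h_\tau\|_6\lesssim(1+\tau)^{-1/3},\quad\|h_\tau\|_\infty\lesssim(1+\tau)^{-1}\quad(\nu\le3). \tag{20}
$$

Next consider a skeleton self-energy graph with $n\ge2$ vertices at fixed times. It has $2n-1$ lines. Fix the position of one vertex and integrate over the others. For any three distinct lines $e_1,e_2,e_3$, we claim that

$$
\int\prod_e|\hat G_e|\;\le\;\prod_{i=1}^3\|\hat G_{e_i}\|_3\prod_{e\ne e_1,e_2,e_3}\|\hat G_e\|_2 . \tag{21}
$$

The proof uses the theorem of Tutte and Nash-Williams [16]. It states that a finite multigraph contains two edge-disjoint spanning trees if and only if every partition of its vertices into $p$ classes is crossed by at least $2(p-1)$ edges. Such decompositions of $\phi^4$ graphs also appear in the study of Feynman periods [17].

Join the two external legs. The resulting graph is 2PI and all its vertices have degree four, so every cut contains at least four lines. A partition into $p\ge2$ classes is thus crossed by at least $2p$ lines. Now remove the joining line and one further line $e_i$. The criterion still holds, so the remaining $2n-2$ lines form two spanning trees. An integral over a tree factorizes. By the Cauchy–Schwarz inequality, the integral of a product of functions on these lines is then at most the product of their $L^2$ norms.

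Let $P_i$ be the product in which $e_i$ is omitted, the other two chosen lines enter as $|\hat G|^{3/2}$, and all remaining lines enter as $|\hat G|$. Then $\prod_e|\hat G_e|=(P_1P_2P_3)^{1/3}$. Hölder's inequality, followed by the bound just found for each $\int P_i$, gives Eq. (21).

### C. Drift of the effective mass

Put $b=\min(T,1/k)$, so that $|R_0|\le b$. We use a continuity argument. Suppose that, up to some time $t_0\le T$,

$$
|R-R_0|+|C-C_0|\le K\,b^3/T . \tag{22}
$$

The constant $K$ will be fixed at the end, and $T$ is taken large in terms of $K$. All times below are at most $t_0$.

*Self-energies.* By the Plancherel and Hausdorff–Young inequalities, the deviation of a line from its free value has $L^2$ norm $\lesssim K$ and $L^3$ norm $\lesssim KT^{-2/3}$. The free lines satisfy Eq. (20), and their squared $L^2$ norms are $\lesssim\ln T$. Hence, with constants independent of $K$,

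$$
\|\hat G\|_2\lesssim\sqrt{\ln T},\qquad\|\hat G\|_3\lesssim(1+\tau)^{-1/2}.
$$

In addition, each line differs from its stationary free value by $\lesssim(1+t)^{-1/2}$ in $L^3$. Hölder's inequality then gives

$$
\|\Sigma_2\|_1,\ \|\bar\Sigma\|_1\lesssim\frac{|\lambda|^2}{(1+\tau)^{3/2}},\qquad
\|\Sigma_2-\bar\Sigma\|_1\lesssim\frac{|\lambda|^2}{(1+\tau)(1+t)^{1/2}}. \tag{23}
$$

For $n\ge3$, let $D$ be the total span of the vertex times. Some gap between consecutive times is at least $D/(n-1)$. At least three lines cross this gap, and we choose three of them in Eq. (21). The graph is then $\lesssim|\lambda|^n(\ln T)^{n-2}(1+D)^{-3/2}$. Integrating over $n-1$ times,

$$
\int_0^tdt'\,\|\Sigma_n\|_1\lesssim|\lambda|^nT^{n-5/2}(\ln T)^{n-2}\lesssim\frac{\delta_T}{T^2},\qquad3\le n\le L. \tag{24}
$$

Equations (23) and (24) hold equally for the noise kernels.

*Propagators.* Define

$$
v(t)=|m(t)|+\int_0^tdt'\,\big(\|\Sigma\|_1+\|\mathcal N\|_1\big),
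$$

and suppose that $\int_0^{t_0}v\le a/T$. Iterate Eq. (6) with the kernel $R_0$. The $j$th term is at most $(awb/T)^j/j!$ for $F$, and $b$ times this for $R$. Inserting these series into Eq. (7) has two consequences. First, Eq. (22) holds with a constant $K_1(a)$ in place of $K$. Second, $C-C_0$ equals its part linear in $m,\Sigma,\mathcal N$, up to an $a$-dependent multiple of $b^4/T^2$. In both cases the factors of $w$ absorb the powers of $k$ at large $k$.

Equation (22) implies $|Q-Q_\infty-q|\lesssim K/T$. Therefore $|m-m_1|\lesssim(1+K)/T^2$, where $m_1=\lambda(N+2)q$. The preceding paragraph thus applies with some $a$ depending on $K$. Since $\int_kwb^4\lesssim\ln T$, for large $T$ we obtain

$$
Q(t)=Q_\infty+q(t)-2\int_0^tdt_1\,m(t_1)\Pi(t,t_1)+Q_{\rm coll}(t)+O(\delta_T/T), \tag{25}
$$

$$
Q_{\rm coll}=2\int_0^tdt_1\int_0^{t_1}dt_2\int_kw^2R_0(t,t_1)\big[\mathcal N(t_1,t_2)R_0(t,t_2)-\Sigma(t_1,t_2)C_0(t,t_2)\big].
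$$

*The mass insertion.* By Eqs. (4) and (5), $\int_0^tdt_1|\Pi|\lesssim\ln T$. The contribution of $m-m_1$ to Eq. (25) is therefore within the stated error. The contribution of $m_1$ is

$$
-2\lambda(N+2)\int_0^\infty dt_1\,q\,p_B+O\Big(\frac{|\lambda|}{1+t}\Big).
$$

*The collision term.* Graphs with $n\ge3$ contribute $O(\delta_T/T)$, by Eq. (24) and $\int_kwb^3\lesssim1$. For $n=2$, put $\tau=t_1-t_2$ and use

$$
2R_0(t,t_1)R_0(t,t_2)=\frac{\cos k\tau-\cos k(2t-t_1-t_2)}{k^2},
$$

$$
-2R_0(t,t_1)C_0(t,t_2)=\frac Ak\big[\sin k\tau-\sin k(2t-t_1-t_2)\big]+\frac Bk\big[\sin k(2t-\tau)-\sin k(t_1+t_2)\big].
$$

Every prefactor has $\nu\le3$. By the last bound in Eq. (20), a term with phase $k\xi$ gives a momentum integral $\lesssim(\|\Sigma_2\|_1+\|\mathcal N_2\|_1)/(1+\xi)$.

All phases other than $k\tau$ have $\xi\ge\min(t_1,t-t_1)$. By Eq. (23) they contribute $O(|\lambda|^2\ln T)$. In the two terms with phase $k\tau$ we replace the kernels by $\bar\Sigma$ and $\bar{\mathcal N}$. The cost is at most a constant times

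$$
|\lambda|^2\int_0^t\frac{dt_1}{(1+t_1)^{1/2}}\int_0^\infty\frac{d\tau}{(1+\tau)^2}\lesssim|\lambda|^2\sqrt T .
$$

The remaining integrand is $O(|\lambda|^2(1+\tau)^{-5/2})$, so extending the $\tau$ integral to infinity costs $O(|\lambda|^2)$. Hence

$$
Q_{\rm coll}=\lambda^2\gamma\,t+O(\delta_T/T),\qquad
\lambda^2\gamma=\int_0^\infty d\tau\int_kw^2\Big[\bar{\mathcal N}\,\frac{\cos k\tau}{k^2}+\bar\Sigma\,\frac{A\sin k\tau}k\Big]. \tag{26}
$$

Section IV E shows that $(N+2)\gamma=-\kappa$. Collecting terms and using Eq. (13),

$$
m(t)+\int_0^\infty d\tau\,\bar\Sigma(0,\tau)=m_1(t)+\lambda^2\rho-\lambda^3\kappa t+O\Big(\frac{\delta_T}{T^2}+\frac1{T^2(1+t)}\Big). \tag{27}
$$

*Closing the argument.* Equations (23), (24) and (27) give $\int_0^{t_0}v\le a_0/T$, with $a_0$ independent of $K$. Choose $K=2K_1(a_0)$. Then Eq. (22) implies the same bound with $K/2$.

The Dyson equations are of Volterra type. By Eq. (21) they are locally Lipschitz in the norm appearing in Eq. (22). Picard iteration therefore extends the solution, uniquely in this class and analytically in $\lambda$, as long as Eq. (22) holds. By continuity it holds on all of $[0,T]$.

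### D. Long-wavelength modes

Let $k\le S/T$, and let $y$ be $F$ or $R(\cdot,t')/T$. For $F$ we set $t'=0$. The bounds above and Eq. (6) give $|y|\lesssim1$ and $|\dot y|\lesssim1/T$.

We replace the memory term in Eq. (6) by $y(t)\int_0^\infty d\tau\,\bar\Sigma(0,\tau)$. The errors at time $t$ are as follows.

1. Dropping the graphs with $n\ge3$ costs $O(\delta_T/T^2)$, by Eq. (24).
2. Replacing $\Sigma_2$ by $\bar\Sigma$ costs $O(|\lambda|^2(1+t)^{-1/2}\ln T)$, by Eq. (23).
3. Setting $k=0$ in $\bar\Sigma$ costs $O(|\lambda|^2k\sqrt T)$. Indeed, Eq. (20) applied to $\nabla_k(wR_0)$ gives $\|x\hat R_0\|_3\lesssim(1+\tau)^{1/2}$. Each term of $\bar\Sigma$ contains $\hat R_0$, so $\|x\bar\Sigma\|_1\lesssim|\lambda|^2(1+\tau)^{-1/2}$.
4. Replacing $y(t-\tau)$ by $y(t)$ costs $O(|\lambda|^2T^{-1/2})$, since they differ by $O(\tau/T)$.
5. Extending the $\tau$ integral to infinity costs $O(|\lambda|^2(1+t-t')^{-1/2})$.

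Using also $w(k)=1+O(T^{-2})$ and Eq. (27), we arrive at

$$
\big[\partial_t^2+k^2+\lambda^2\rho-\lambda^3\kappa t\big]y=-m_1y+E(t),\qquad\int_{t'}^Tdt\,|E|\lesssim\delta_T/T.
$$

The Green's function $Y$ of the left side satisfies $|Y|\lesssim T$ and $|\partial_{t_1}Y(t,t_1)|\lesssim1$. The source $E$ thus changes $y$ by $O(\delta_T)$.

For the other source we integrate by parts:

$$
\int_{t'}^tdt_1\,Y(t,t_1)\,m_1(t_1)\,y(t_1)=-\int_{t'}^tdt_1\Big(\int_0^{t_1}m_1\Big)\,\partial_{t_1}\big[Y(t,t_1)y(t_1)\big].
$$

The boundary terms vanish because $Y(t,t)=0$, and because either $t'=0$ or $y(t')=0$. By Eq. (5) the result is $O(|\lambda|\ln T)$. This proves Eq. (16) for $F$ and $R$. The first and last terms of Eq. (7) are $O(1)$ and $O(T)$, so Eq. (16) follows for $C$ as well.

### E. Sign of the drift

It remains to evaluate $\gamma$. With $n^+=1+n$ and $n^-=n$, the stationary Wightman function is

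$$
G^>=A\cos k\tau-\frac i2R_0=\frac1{2k}\sum_{\eta=\pm}n^\eta e^{-i\eta k\tau}.
$$

Equation (8) becomes

$$
\bar{\mathcal N}=2(N+2)\lambda^2\,\mathrm{Re}\,(\hat G^>)^3,\qquad\bar\Sigma=4(N+2)\lambda^2\,\mathrm{Im}\,(\hat G^>)^3.
$$

We insert this into Eq. (26) and use

$$
\cos k\tau\cos\omega\tau-(2n+1)\sin k\tau\sin\omega\tau=\sum_\eta\eta\,n^\eta\cos[(\omega+\eta k)\tau].
$$

The result is

$$
\gamma=4(N+2)\sum_{\eta_1,\dots,\eta_4}\int_0^\infty d\tau\int d\Phi\;\eta_1\psi(k_1)\prod_jn_j^{\eta_j}\,\cos\Big(\tau\sum_j\eta_jk_j\Big).
$$

By Eq. (20), each sign pattern is separately integrable in $\tau$. The corresponding distribution of $\sum_j\eta_jk_j$ therefore has a continuous density, and the $\tau$ integral equals $\pi$ times this density at zero. If three or four signs agree, the triangle inequality gives $\sum_j\eta_jk_j$ a fixed sign, so the density vanishes at zero.

Six patterns remain, each with two signs of either kind. Group the lines of equal sign into pairs. By the $L^3$ and $L^6$ bounds in Eq. (20), the product within each pair is square integrable in $(x,\tau)$. Plancherel's theorem then identifies the density at zero with the usual phase-space integral over $\delta(\Delta k)$. Symmetrizing over the four momenta,

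$$
\gamma=3\pi(N+2)\int d\Phi\,\delta(\Delta k)\,\Delta\psi\,\big[(1+n_1)(1+n_2)n_3n_4-n_1n_2(1+n_3)(1+n_4)\big].
$$

Thus $(N+2)\gamma=-\kappa$, and $\kappa$ is finite. As a check, $\lambda^2\gamma$ is the rate of change of $\int_k\psi\,n_k$ predicted by the Boltzmann equation.

Positivity follows from convexity. The function $\psi$ is strictly convex, because $\psi''=e^{-k^2}(4k+2/k+2/k^3)$. For the occupation numbers produced by the quench,

$$
\chi(k)=2\ln\frac{\omega_k+k}{\omega_k-k}=4\,\mathrm{arsinh}\frac k{\Omega_0},
$$

which is strictly concave. Suppose $k_1+k_2=k_3+k_4$. If $|k_1-k_2|>|k_3-k_4|$, then $\Delta\psi>0$ and $\Delta\chi<0$. In the opposite case both signs are reversed. The integrand of Eq. (14) is therefore positive almost everywhere on the energy shell, and $\kappa>0$. This completes the proof.

## V. Outlook

At finite $N$ the critical state has a parametrically shorter life than the prethermal state that supports it. In four dimensions it ends at $t_*\propto1/u$, before the logarithms of the RG become large, and the departure from criticality follows Eq. (18). At fixed $u$ the drift $\lambda^3\kappa$ is of order $1/N$, which is consistent with permanent aging at $N=\infty$. Dimensional regularization discards such cutoff-dominated terms, but Eq. (9) shows that the one-loop scaling forms fail even then.

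Three limitations should be noted. First, the results hold for each Taylor coefficient and for each finite conserving approximation. The constants depend on $L$, and nothing is proved about the sum over all skeleton graphs. Second, the limit $u\to0$ is taken at fixed $N$ and $\Omega_0$. For very deep quenches the occupation numbers approach equipartition and $\kappa/\Omega_0^3\to0$, so the limit $\Omega_0\to\infty$ at fixed $u\Omega_0$ requires a separate analysis. Third, the bounds of Section IV do not extend to $d=3$.

Power counting suggests that in $d=3$ the drift and the critical fluctuations both become important at $t\sim1/u$. Determining the resulting crossover, and its imprint on the entanglement spectrum, remains an open problem.

## References

[1] A. Mitra, *Quantum quench dynamics*, Annu. Rev. Condens. Matter Phys. **9**, 245 (2018).

[2] P. Calabrese and J. Cardy, Phys. Rev. Lett. **96**, 136801 (2006).

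[3] J. Berges, S. Borsányi, and C. Wetterich, Phys. Rev. Lett. **93**, 142002 (2004).

[4] M. Gring *et al.*, Science **337**, 1318 (2012).

[5] J. Marino, M. Eckstein, M. S. Foster, and A. M. Rey, Rep. Prog. Phys. **85**, 116001 (2022).

[6] A. Chiocchetta, M. Tavora, A. Gambassi, and A. Mitra, Phys. Rev. B **91**, 220302 (2015); Phys. Rev. B **94**, 134311 (2016).

[7] A. Chiocchetta, A. Gambassi, S. Diehl, and J. Marino, Phys. Rev. Lett. **118**, 135701 (2017), arXiv:1612.02419.

[8] H. K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[9] A. Maraga, A. Chiocchetta, A. Mitra, and A. Gambassi, Phys. Rev. E **92**, 042151 (2015).

[10] G. Giachetti, A. Solfanelli, and N. Defenu, arXiv:2511.08687.

[11] Y. Lemonik and A. Mitra, Phys. Rev. B **94**, 024306 (2016); F. del Pozo, T. Morvan, I. Frérot, and N. Cherroret, arXiv:2605.23600.

[12] J. M. Cornwall, R. Jackiw, and E. Tomboulis, Phys. Rev. D **10**, 2428 (1974); J. Berges, AIP Conf. Proc. **739**, 3 (2004).

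[13] G. Aarts, B.-J. Nauta, and C. G. van Weert, Phys. Rev. D **61**, 105002 (2000), arXiv:hep-ph/9911463.

[14] A. Chandran, A. Erez, S. S. Gubser, and S. L. Sondhi, Phys. Rev. B **86**, 064304 (2012).

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII.

[16] W. T. Tutte, J. London Math. Soc. **36**, 221 (1961); C. St. J. A. Nash-Williams, J. London Math. Soc. **36**, 445 (1961).

[17] E. Panzer and K. Yeats, arXiv:2304.05299.
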